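\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\aopt}{\overline{\mathrm{OPT}}}
\newcommand{\aW}{\overline{W}}
\newcommand{\aC}{\overline{C}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\hist}{\mathcal{E}}

\begin{document}
\title{Learning with Dynamic Population:\\ The Static Price of Anarchy at Optimal Turnover Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider repeated games in which players have low adaptive regret and each player is replaced by an arbitrary newcomer with probability $p$ per round. Lykouris, Syrgkanis and Tardos bounded the inefficiency of such play under the hypothesis that a stable sequence of near-optimal solutions exists. In applications, this hypothesis cost a constant factor or a large-market assumption.

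We remove the hypothesis. Every smooth game or mechanism with bounded payoffs keeps its static guarantee, up to an error of order $p^{1/3}$ per player. The exponent $1/3$ is optimal, already for linear congestion games and for first-price auctions with submodular bidders. For first-price auctions with unit-demand bidders, we show that the optimal exponent is $2/5$: welfare is at least a $1-1/e$ fraction of the optimum, up to an error of $\widetilde\Theta(p^{2/5})$ per item. The best constant previously known for these markets was $(1-1/e)/2$.
\end{abstract}

\section{Introduction}

The price of anarchy compares the outcome of selfish behavior with the social optimum. Many known bounds on it follow from a smoothness inequality, and such bounds also hold for no-regret learners in a repeated game \cite{Rou15,ST13}. The argument needs the same players to be present in every round, since each of them is compared with her role in one fixed optimal solution.

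Advertising markets and communication networks do not have a fixed set of users. Lykouris, Syrgkanis and Tardos \cite{LST} modeled this by replacing each player with probability $p$ after every round. They proved a guarantee that is a product of three factors: the static price of anarchy, the approximation ratio of a \emph{stable} sequence of solutions, and a learning term. The stable sequence must be found anew for each problem. Their greedy construction loses a factor of two, and their construction from differential privacy needs a large game.

This leaves two questions. Does the static guarantee survive turnover in every smooth game? If so, how fast may the population change? We answer the first affirmatively. For the second, we determine the optimal exponent of $p$, both in general and for the first-price auctions and congestion games of \cite{LST}.

\subsection{Our contribution}

We assume that each player has regret at most $\sqrt{A|I|}$ on every interval $I$ of her lifetime. With $N$ strategies, $T$ rounds and bounded payoffs, one can take $A=O(\ln(NT))$.

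\paragraph{Our results.}
Every smooth game or mechanism with bounded payoffs satisfies its static bound up to an additive error of $2(pA)^{1/3}$ per player and round (Theorems~\ref{thm:cost} and~\ref{thm:mech}). No stable sequence is assumed, and ordinary smoothness replaces the solution-based smoothness of \cite{LST}. For specific settings we obtain the following, where $\eta$ is the desired accuracy and we suppress logarithms and the scale of the payoffs.
\begin{itemize}
\item \emph{First-price auctions with unit-demand bidders.} The welfare ratio is $1-1/e-\eta$ when $p\lesssim\eta^{5/2}$ (Theorem~\ref{thm:matching}). This range is optimal up to logarithms (Theorem~\ref{thm:lbmatching}). The journal-length version of \cite{LST} proves $1/4-\eta$ when $p\lesssim\eta^3$, and the best known constant was $(1-1/e)/2$; see \cite{FLLST16}.
\item \emph{First-price auctions with submodular bidders.} The ratio is $1-1/e-\eta$ when $p\lesssim\eta^3$, for any supply, and this range is optimal (Theorem~\ref{thm:lbsub}). The bound in \cite{LST} is $1/2-\eta$, for gross substitutes with a large supply $B$ of each item and $p\lesssim\eta^5B/n$. Their asymptotic optimality result under uncertain participation also extends to $p\lesssim\eta^3$.
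\item \emph{Congestion games.} The static bound holds up to $\eta$ when $p\lesssim\eta^3$, for any number of players (Theorem~\ref{thm:cong}). This range is optimal for linear latencies (Theorem~\ref{thm:lbcong}). The bound in \cite{LST} needs many players and $p\lesssim\eta^4$.
\end{itemize}
Our upper and lower bounds for unit-demand bidders differ by a factor $O(\ln^2(e/p))$, which we do not remove. The lower bounds exhibit play that satisfies the regret condition. They show that this condition implies nothing stronger, and make no claim about a particular learning algorithm.

\paragraph{Our techniques.}
The general theorems have short proofs. We freeze the smoothness deviations of one round, use them for a window of $L$ rounds, and average over the position of the window. Turnover costs $pL$ per player and learning costs $\sqrt{A/L}$.

The exponent $2/5$ takes more work. A first-price auction is smooth even against deviations that overload an item: a total mass $y$ of deviators recovers a fraction $1-e^{-y}$ of its value. We may therefore replace matchings by a concave objective without capacity constraints. We show that a $\delta$-optimal solution of this objective can be maintained with about $\delta^{-1/2}$ changes per turnover, and that the bids can be kept equally stable. Balancing $\delta$ against the regret $(p\delta^{-1/2})^{1/2}$ gives $\delta=p^{2/5}$.

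Two of the lower bounds send a small wave of population density around a cycle. It changes each player's best option by too little, and too often, for the regret condition to force a response.

\subsection{Related work}

\paragraph{Learning in dynamic games.}
The model is due to \cite{LST}, and adaptive regret to Hazan and Seshadhri \cite{HS07}. Foster et al.\ \cite{FLLST16} allow more learning algorithms and more turnover through a multiplicative notion of regret. They retain the stable-sequence hypothesis and the factor of two. Cummings et al.\ \cite{CLRRW16} obtain stable sequences from low coordination complexity, again through privacy. Crippa, Gur and Light \cite{CGL25} study general time-varying games, and track equilibria when the stage game changes in $o(T)$ rounds. Here it may change in almost every round.

\paragraph{Dynamic optimization.}
Our windows adapt the lazy recomputation used for dynamic matching by Gupta and Peng \cite{GP13}. A similar balance gives cube-root rates in non-stationary optimization \cite{BGZ15}. Entropy regularization has been used for decremental matching \cite{JJST22,CST23}. Lemma~\ref{lem:stable} is in effect a bound on the $\ell_1$ length of an electrical flow, a quantity studied in \cite{KM09,SRS18}. Its proof uses a logarithmic test function, a standard device from elliptic equations.

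\paragraph{Static auctions.}
The bid density $1/(v-b)$ and the constant $1-1/e$ come from \cite{ST13}. Our lower bounds use the price distribution of the tight static examples \cite{CKST16,FLN16}. The function $1-e^{-y}$ appears in the convex rounding of \cite{DRY11}, which was applied to learning in auctions in \cite{DS16}.

\section{Preliminaries}

\subsection{Model}

\paragraph{Games and mechanisms.}
In a cost game, each of $n$ players has a finite strategy set, a type $v_i$ and a cost $c_i(s;v_i)$. The social cost is $C(s;v)=\sum_i c_i(s;v_i)$, and $\opt(v)$ is its minimum.

In a mechanism, a type is a valuation with values in $[0,1]$. The utility $u_i(s;v_i)$ is value minus a nonnegative payment. The revenue is $\rev(s)$, the welfare is $W(s;v)=\sum_i u_i(s;v_i)+\rev(s)$, and $\opt(v)$ is the largest total value of a feasible allocation. As in \cite{LST}, we assume that the utilities realized in play are nonnegative.

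\paragraph{Dynamic population.}
There are $n$ slots and $T\ge1/p$ rounds. After each round, each slot is vacated with probability $p$, independently of the other slots and of the past. An adversary then fills it with a new player of arbitrary type. We write $v^t$ and $s^t$ for the types and strategies in round $t$, and $\hist$ for the entire record of departures and types. Bars denote expected time averages, as in $\aopt=\frac1T\sum_t\E[\opt(v^t)]$, and likewise for $\aC$ and $\aW$.

\subsection{Background from learning theory and game theory}

\begin{definition}[Adaptive learning]
Let $A\ge1$. The players are \emph{$A$-adaptive} if, for every player $i$, every interval $I$ during which she is present, and every strategy $a$ available to her,
\[
\E\Big[\sum_{t\in I}\big(c_i(s^t;v_i^t)-c_i(a,s^t_{-i};v_i^t)\big)\Bigm|\hist\Big]\le\sqrt{A|I|}.
\]
For mechanisms, replace $c_i$ by $-u_i$.
\end{definition}

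By linearity, $a$ may be mixed. Both $a$ and $I$ may depend on $\hist$. The condition follows from the adaptive regret bound that \cite{LST} apply to each realization of the types. When arrivals do not depend on the players' coins and payoffs are bounded, the algorithm of \cite{LS15} achieves it with $A=O(\ln(NT))$. In all upper bounds below, the players are $A$-adaptive.

\begin{definition}[Smoothness \cite{Rou15,ST13}]
A cost game is $(\lambda,\mu)$-smooth, with $0\le\mu<1$, if for each $v$ there are mixed strategies $\sigma_i(v)$ such that, for all $s$,
\[
\sum_i c_i(\sigma_i(v),s_{-i};v_i)\le\lambda\opt(v)+\mu C(s;v).
\]
A mechanism is $(\lambda,\mu)$-smooth with slack $\omega\ge0$, where $0<\lambda\le1$ and $\mu\ge0$, if instead
\[
\sum_i u_i(\sigma_i(v),s_{-i};v_i)\ge\lambda\opt(v)-\mu\rev(s)-\omega .
\]
\end{definition}

\subsection{Applications}

\paragraph{Simultaneous first-price auctions.}
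There are $m$ items. A player bids on some of them, using multiples of $\zeta$ in $[0,1]$. Each item goes to a highest bidder at her bid, and an item without bids is unsold. In a \emph{matching market}, players are unit-demand with values $v_{ij}$, and bid on at most one item.

For XOS valuations, which include submodular ones, the auction is $(1-1/e,1)$-smooth with slack $\zeta m$. This is the argument of \cite{ST13} with rounded bids. If item $j$ has supporting value $w$ in its owner's optimal bundle, she bids $w(1-e^{-\xi})$ rounded down, with $\xi$ uniform on $[0,1]$. Against a price $\pi$, this earns at least $(1-1/e)w-\pi-\zeta$. The same calculation applies when items have several copies.

\paragraph{Atomic congestion games.}
A type is a family of allowed sets of resources. A player pays $\sum_{e\in s_i}\ell_e(x_e)$, where $x_e$ is the load and $\ell_e$ is nonnegative and nondecreasing. We call the latencies $(\lambda,\mu)$-smooth if $y\,\ell_e(x+1)\le\lambda y\,\ell_e(y)+\mu x\,\ell_e(x)$ for all integers $x,y\ge0$. Summing over resources then gives, for any two tuples of resource sets,
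\begin{equation}\label{eq:congsmooth}
\sum_i c_i(s_i^*,s_{-i})\le\lambda C(s^*)+\mu C(s).
\end{equation}
Affine latencies are $(5/3,1/3)$-smooth, which gives the static bound $5/2$ \cite{CK05,Rou15}.

\section{Price of Anarchy with Dynamic Population via Sliding Windows}

For an integer $L\ge1$ and a round $\tau$, let $I_\tau=[\tau,\tau+L)\cap[1,T]$. For $t\in I_\tau$, let $D_{\tau,t}$ be the set of slots vacated between rounds $\tau$ and $t$. A departure is counted in at most $\binom L2$ of these sets. Hence
\begin{equation}\label{eq:count}
\E\sum_\tau\sum_{t\in I_\tau}|D_{\tau,t}|\le npT\binom L2,
\qquad
\sum_\tau(L-|I_\tau|)=\sum_t\big(L-|\{\tau:t\in I_\tau\}|\big).
\end{equation}
Both sides of the second identity are at most $L(L-1)-\binom L2=\binom L2$ if $L\le T$. If $L>T$ they equal $\sum_{t\le T}(L-t)$, which is also at most $\binom L2$.

\subsection{Efficiency theorem for cost-minimization games}

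\begin{theorem}\label{thm:cost}
In every $(\lambda,\mu)$-smooth game with costs in $[0,1]$,
\[
(1-\mu)\,\aC\le\lambda\,\aopt+2n(pA)^{1/3}.
\]
\end{theorem}

\begin{proof}
Fix $\tau$, and let $\widetilde C^t=\sum_{i\notin D_{\tau,t}}c_i(s^t;v_i^t)$. Compare each player present at $\tau$ with $\sigma_i(v^\tau)$, on the part of $I_\tau$ before she leaves. The deviation costs of departed players are nonnegative, so we may add them and apply smoothness at $v^\tau$:
\[
\E\sum_{t\in I_\tau}\widetilde C^t\le\E\sum_{t\in I_\tau}\big(\lambda\opt(v^\tau)+\mu C(s^t;v^\tau)\big)+n\sqrt{AL}.
\]
Both $C(s^t;v^\tau)$ and $C(s^t;v^t)$ are at most $\widetilde C^t+|D_{\tau,t}|$. Therefore
\[
(1-\mu)\,\E\sum_{t\in I_\tau}C(s^t;v^t)\le\E\sum_{t\in I_\tau}\big(\lambda\opt(v^\tau)+|D_{\tau,t}|\big)+n\sqrt{AL}.
\]
Sum over $\tau$ and divide by $LT$. By \eqref{eq:count}, the departures contribute at most $np(L-1)/2$. The rounds covered by fewer than $L$ windows contribute at most $n(L-1)/(2T)\le np(L-1)/2$. The total error is at most $n(p(L-1)+\sqrt{A/L})$. Take $L=\lceil(A/p^2)^{1/3}\rceil$.
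\end{proof}

\subsection{Efficiency theorem for mechanisms}

\begin{theorem}\label{thm:mech}
Consider a $(\lambda,\mu)$-smooth mechanism with slack $\omega$.
\begin{enumerate}
\item[(a)] We have $\max(1,\mu)\,\aW\ge\lambda\,\aopt-\omega-2n(pA)^{1/3}$.
\item[(b)] Suppose that the zero valuation is a possible type, and that some optimal allocation always gives positive value to at most $m$ players. Then $2n$ can be replaced by $3m$ in (a). If also $\aopt\ge\rho m$ and $T\ge1/(\rho p)$, then
\[
\max(1,\mu)\,\aW\ge\big(\lambda-3(pA/\rho^2)^{1/3}\big)\aopt-\omega .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use the deviations of the previous proof. The deviation utility of a departed player is at most $1$, and the utility of her successor is nonnegative. Also $\sum_i u_i+\mu\rev\le\max(1,\mu)W$. Thus
\[
\max(1,\mu)\,\E\sum_{t\in I_\tau}W(s^t;v^t)\ge\E\sum_{t\in I_\tau}\big(\lambda\opt(v^\tau)-\omega-|D_{\tau,t}|\big)-n\sqrt{AL}.
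\]
Sum over $\tau$, use \eqref{eq:count} and $\opt\le n$, and choose $L$ as before.

(b) Take an optimal allocation for $v^\tau$ with at most $m$ winners, and let $S$ be the winners who stay throughout $I_\tau$. Obtain $v'$ from $v^\tau$ by setting all valuations outside $S$ to zero. Then $\E[\opt(v')]\ge(1-p)^{L-1}\E[\opt(v^\tau)]$.

Compare each $i\in S$ with $\sigma_i(v')$. In the smoothness inequality at $v'$, the terms with $i\notin S$ are nonpositive, so
\[
\max(1,\mu)\,\E\sum_{t\in I_\tau}W(s^t;v^t)\ge|I_\tau|\big(\lambda\,\E[\opt(v')]-\omega\big)-m\sqrt{AL}.
\]
Summing over $\tau$ and using $\opt\le m$ gives
\[
\max(1,\mu)\,\aW\ge\lambda\,\aopt-\omega-p(L-1)\aopt-m\sqrt{A/L}-\frac{m(L-1)}{2T}.
\]
The two claims follow with $L=\lceil(A/p^2)^{1/3}\rceil$ and $L=\lceil(A/(\rho p)^2)^{1/3}\rceil$, respectively.
\end{proof}

\begin{remark}
Theorems~\ref{thm:cost} and~\ref{thm:mech}(a) use only that the expected number of departures is at most $npT$. They therefore also hold when departures are adversarial.
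\end{remark}

\subsection{Efficiency of auctions and congestion games}

For first-price auctions with XOS bidders and any supply, Theorem~\ref{thm:mech}(b) gives
\[
\aW\ge(1-1/e)\aopt-m\big(\zeta+3(pA)^{1/3}\big).
\]

Next consider uniform-price auctions with $m$ units in total and $B$ copies of each item, where each player skips each round with probability $q$. The static part of the analysis in \cite{LST}, following \cite{FILRS16}, shows that for $d$-demand gross-substitute bidders this mechanism is $(1,1)$-smooth with slack $m(\zeta+4/\sqrt{q(1-q)B})$. Here utilities, revenue and $\opt$ are averaged over participation. Theorem~\ref{thm:mech}(a) gives
\[
\aW\ge\aopt-m\big(\zeta+4/\sqrt{q(1-q)B}\big)-2n(pA)^{1/3}.
\]

In congestion games the cost of a newcomer may be unbounded. We handle this by letting the windows look backward.

\begin{theorem}\label{thm:cong}
Consider a congestion game with $(\lambda,\mu)$-smooth latencies, $\aopt\ge\rho n$, and $\E[\opt(v^T)]\le pT\,\aopt$. If $\eta=(pA/\rho^2)^{1/3}<1-\mu$, then
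\[
\aC\le\frac{\lambda+(2+\lambda/2)\eta}{1-\mu-\eta}\;\aopt .
\]
\end{theorem}

\begin{proof}
Let $L=\lceil\eta/p\rceil$. For $1\le\tau\le T+L-1$, put $J_\tau=(\tau-L,\tau]\cap[1,T]$ and $\tau'=\min(\tau,T)$. Compare each player present at $\tau'$ with her strategy in an optimum for $v^{\tau'}$, on the part of $J_\tau$ since her arrival.

A player present at $t\in J_\tau$ stays until $\tau'$ with probability at least $1-p(L-1)\ge1-\eta$, independently of her cost at $t$. Hence \eqref{eq:congsmooth} gives
\[
(1-\eta-\mu)\,\E\sum_{t\in J_\tau}C(s^t)\le\lambda|J_\tau|\,\E[\opt(v^{\tau'})]+n\sqrt{AL}.
\]
Each round lies in exactly $L$ windows, and there are at most $2T$ windows. Summing gives
\[
(1-\eta-\mu)\,\aC\le\lambda\,\aopt+\frac{\lambda(L-1)}{2T}\E[\opt(v^T)]+2n\sqrt{A/L}.
\]
The last two terms are at most $(\lambda\eta/2)\aopt$ and $2\eta\rho n$.
\end{proof}

\begin{remark}
For affine latencies $a_ex+b_e$ on $m$ resources, let $\kappa=\max_e(a_e+b_e)/\min_ea_e$. The normalization in \cite{LST} corresponds to $A/\rho^2=m^4\kappa^2\ln(NT)$, and our condition on the last round holds once $T\ge m^2\kappa/p$. So $p\lesssim\eta^3/(m^4\kappa^2)$ suffices for the ratio $5/2+\eta$, for every $n$. The range stated in \cite{LST} is $p\lesssim\eta^4/(m^{10}\kappa^3)$, for large $n$.
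\end{remark}

\section{Stable Deviations in Matching Markets via Regularization}

We now improve the exponent to $2/5$ for matching markets. We select a small pool of players, assign them fractionally to items, and turn the assignment into bids. These objects occur only in the analysis.

Fix $\delta\in(0,1)$ and put $\Lambda=\ln(e/p)$. Let
\[
f_0(y)=(2-3/e)y-(1-2/e)y^2,\qquad f(y)=f_0(\min(y,y^*)),
\]
where $y^*\approx1.70$ maximizes $f_0$. The function $f$ is concave and nondecreasing on $[0,\infty)$. Its derivative is $1$-Lipschitz, takes values in $[0,1]$, and vanishes beyond $2$. Moreover $f(1)=1-1/e$ and $f(2)\ge f_0(2)=2/e$.

The quadratic $f_0$ agrees with $1-e^{-y}$ at $0$, and to first order at $1$. Since $e^{-2}/6>1/45$, the Hermite remainder formula gives
\begin{equation}\label{eq:hermite}
1-e^{-y}-f(y)\ge y(1-y)^2/45\qquad(0\le y\le y^*).
\end{equation}
An \emph{assignment} $x$ gives each player in some set a distribution $(x_{ij})_j$ over items. Define
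\[
y_j(w)=\sum_{i:\,v_{ij}\ge w}x_{ij},\qquad F(x)=\sum_j\int_0^1f(y_j(w))\,dw .
\]

\subsection{A small pool of players}

Split $[\delta,1]$ into $H=O(\ln(e/\delta))$ geometric layers of ratio $8/7$; layering of values is also used in \cite{LST}. A \emph{bench} is a pair of an item and a layer. Player $i$ is adjacent to a bench of item $j$ if $v_{ij}$ lies in its layer. A set of players is \emph{seatable} if its members can be placed on adjacent benches, at most two per bench. Such a set has size at most $M=2mH$.

We maintain a maximal seatable set $P^t$ of present players, called the \emph{pool}. In each round we delete the players who have left, and then add players for as long as the set remains seatable. In expectation there are at most $pMT$ deletions and at most $M+pMT\le2pMT$ admissions.

\begin{lemma}\label{lem:pool}
There is an integral assignment $\bar x^t$ of $P^t$ with $F(\bar x^t)\ge(1-1/e)\opt(v^t)-\delta m$.
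\end{lemma}

\begin{proof}
Fix a seating. Call a bench \emph{blocked} if it can be reached from a present player outside the pool by a path that alternates between moving to an adjacent bench and moving to a player seated there. Every blocked bench holds two players. Otherwise, shifting players along a shortest such path would seat one more, contradicting maximality. Also, a player who is outside the pool, or is seated on a blocked bench, is adjacent only to blocked benches.

Take an optimal matching and discard its edges of value below $\delta$, losing at most $\delta m$. Consider a remaining edge $(i,j)$ and its bench. If the bench is blocked, assign its two occupants to $j$. Item $j$ then contributes at least $\frac78f(2)v_{ij}\ge(1-1/e)v_{ij}$. If the bench is not blocked, then $i$ is in the pool and is not seated on a blocked bench. Assign her to $j$, which contributes $f(1)v_{ij}$.

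No player is used twice. Assign the rest of the pool arbitrarily, which cannot decrease $F$.
\end{proof}

\subsection{Stability via entropy regularization}

Give each player a fixed nonempty set $N_i$ of permitted items. For a set $P$ of players, let $x(P)$ be the unique maximizer of the strictly concave function
\[
F(x)-\delta\sum_{i\in P}\sum_{j\in N_i}x_{ij}\ln x_{ij}
\]
over assignments supported on the sets $N_i$. We put $x_{ij}(P)=0$ for $i\notin P$.

\begin{lemma}\label{lem:stable}
If $|P|,|\hat P|\le M$, then $\|x(P)-x(\hat P)\|_1\le3\delta^{-1/2}\big(pM+\Lambda|P\triangle\hat P|\big)$.
\end{lemma}

\begin{proof}
Write $x=x(P)$, and use hats for the quantities belonging to $\hat P$. Let $U_j(w)=\int_0^wf'(y_j(w'))\,dw'$, so that $\partial F/\partial x_{ij}=U_j(v_{ij})$. The maximizer is positive on permitted pairs, and there are multipliers $\gamma_i$ with $\delta\ln x_{ij}=U_j(v_{ij})-\gamma_i$.

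Put $\phi_j=U_j-\hat U_j$, so that $\phi_j(0)=0$ and $|\phi_j|\le1$. We have
\[
\phi_j'(w)=r_j(w)\big(\hat y_j(w)-y_j(w)\big)\qquad\text{with }0\le r_j\le1,
\]
where we take $r_j=0$ if $\hat y_j=y_j$. If both loads are at least $2$, then $r_j=0$. Otherwise $(y_j+\hat y_j)/2\le2+|\hat y_j-y_j|/2$, and $r_j|\hat y_j-y_j|\le1$. In both cases,
\begin{equation}\label{eq:load}
r_j\,(y_j+\hat y_j)/2\le5/2 .
\end{equation}

Below, $\sum^\circ$ denotes a sum over $i\in P\cap\hat P$ and $j\in N_i$. For such pairs, put $\phi_{ij}=\phi_j(v_{ij})$ and $\psi_i=\gamma_i-\hat\gamma_i$. Subtracting the optimality conditions gives
\begin{equation}\label{eq:ohm}
\hat x_{ij}-x_{ij}=\tilde x_{ij}(\psi_i-\phi_{ij})/\delta,
\end{equation}
where $\tilde x_{ij}\le(x_{ij}+\hat x_{ij})/2$ is the logarithmic mean of $x_{ij}$ and $\hat x_{ij}$. Let $d_{ij}=|\psi_i-\phi_{ij}|$ and $\alpha_{ij}=p+|\phi_{ij}|$.

\emph{Step 1: an energy bound.} Let $G(a)=\int_0^a(p+|b|)^{-1}db$, so that $|G|\le\Lambda$ on $[-1,1]$. Writing $G(\phi_j(v_{ij}))$ as an integral over $[0,v_{ij}]$ gives
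\[
\sum_{i,j}(\hat x_{ij}-x_{ij})\,G(\phi_j(v_{ij}))=\sum_j\int_0^1\frac{r_j(\hat y_j-y_j)^2}{p+|\phi_j|}\,dw=:E_1 .
\]
On the left, the players in $P\triangle\hat P$ contribute at most $\Lambda|P\triangle\hat P|$. Every other player has $\sum_j(\hat x_{ij}-x_{ij})=0$, so we may subtract $G(\psi_i)$ in her terms. By \eqref{eq:ohm}, these players contribute $-E_2$, where
\[
E_2=\frac1\delta\sum\nolimits^\circ\tilde x_{ij}(\psi_i-\phi_{ij})\big(G(\psi_i)-G(\phi_{ij})\big)
\ge\frac1\delta\sum\nolimits^\circ\tilde x_{ij}\frac{d_{ij}^2}{\alpha_{ij}+d_{ij}} .
\]
Thus $E_1,E_2\ge0$ and $E_1+E_2\le\Lambda|P\triangle\hat P|$.

\emph{Step 2: a bound on the potentials.} Differentiating $\sqrt{p+|\phi_j|}$ gives
\[
\sqrt{\alpha_{ij}}\le\sqrt p+\frac12\int_0^{v_{ij}}\frac{|\phi_j'|}{\sqrt{p+|\phi_j|}}\,dw .
\]
Square this and apply Cauchy--Schwarz, using $v_{ij}\le1$:
\[
\alpha_{ij}\le2p+\frac12\int_0^{v_{ij}}\frac{r_j^2(\hat y_j-y_j)^2}{p+|\phi_j|}\,dw .
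\]
Multiply by $\tilde x_{ij}$ and sum. The total weight of the players with $v_{ij}\ge w$ at item $j$ is at most $(y_j(w)+\hat y_j(w))/2$. Hence \eqref{eq:load} yields $\sum^\circ\tilde x_{ij}\alpha_{ij}\le2pM+\frac54E_1$.

\emph{Step 3: the $\ell_1$ bound.} For $\alpha>0$ and $d\ge0$ we have
\[
d\le\sqrt\delta\,\alpha+\frac2{\sqrt\delta}\cdot\frac{d^2}{\alpha+d},
\]
since either $d\le\sqrt\delta\,\alpha$ or $\alpha+d\le2d/\sqrt\delta$. By \eqref{eq:ohm},
\[
\sum\nolimits^\circ|\hat x_{ij}-x_{ij}|\le\delta^{-1/2}\big(2pM+\tfrac54E_1+2E_2\big)\le2\delta^{-1/2}\big(pM+\Lambda|P\triangle\hat P|\big).
\]
Each player in $P\triangle\hat P$ adds $1$ to the distance.
\end{proof}

\subsection{Smoothness with stable bids}

Changing a bid is also a change of strategy, so the bids must be stable too. We treat one item at a time, and write $\|\cdot\|$ for the total variation norm of a signed measure.

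\begin{lemma}\label{lem:bids}
Fix values $1\ge w_1\ge w_2\ge\dots\ge0$. To each finite mass vector $x\ge0$ one can associate measures $\nu_i$ on $[0,w_i]$, of total mass at most $x_i$, with the following properties.
\begin{enumerate}
\item[(a)] With $y(w)=\sum_{i:\,w_i\ge w}x_i$, every $\pi\ge0$ satisfies
\[
\pi+\sum_i\int_{b\ge\pi}(w_i-b)\,\nu_i(db)\ge\int_0^1f(y(w))\,dw-\delta .
\]
\item[(b)] For any two mass vectors, $\sum_i\|\nu_i-\hat\nu_i\|\le O(\ln(e/\delta))\,\|x-\hat x\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Classes.} Let $0=z_0<\dots<z_K=2$ be the points $1\pm(45/46)^k$, for $k=0,1,\dots$ up to the first $k$ with $(45/46)^k\le\sqrt\delta$. Then $K=O(\ln(e/\delta))$. Class $k$ is the interval $[z_{k-1},z_k]$, of length $\ell_k$. Let $h$ interpolate $1-e^{-y}$ linearly between these points and be constant beyond $2$.

We claim that $h\ge f-\delta$. By monotonicity it suffices to check $y\le y^*$. In class $k$, the interpolation error is at most $\frac12(y-z_{k-1})(z_k-y)$. In the central class this is at most $\delta/2$. In any other class, $\ell_k\le|1-y|/45$. The error is then at most $y\ell_k/2$ if $y\le1/2$, and at most $\ell_k^2/8$ if $y\ge1/2$. Either way it is at most $y(1-y)^2/45$, and \eqref{eq:hermite} proves the claim.

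\emph{Bids.} Lay out the masses $x_1,x_2,\dots$ consecutively on $[0,\infty)$, followed by a dummy player of value $0$ and infinite mass. Let $w(z)$ be the value at position $z$, taken right-continuous, and let $x_{ik}$ be the mass of player $i$ in class $k$. Define
\[
\beta_k=e^{z_k}\int_{z_k}^2h'(z)w(z)\,dz .
\]
If $\bar w_k$ is the average value in class $k$, then
\begin{equation}\label{eq:beta}
\beta_{k-1}=\beta_k+(1-e^{-\ell_k})(\bar w_k-\beta_k),\qquad\beta_K=0,\qquad\beta_0=\int_0^1h(y(w))\,dw .
\end{equation}
Whenever $x_{ik}>0$, we have $\beta_k\le(1-e^{-2})w(z_k)\le(1-e^{-2})w_i$. Let $Q_{ik}$ be the law of $w_i-(w_i-\beta_k)e^{-\xi}$, with $\xi$ uniform on $[0,\ell_k]$. Set $\nu_i=\sum_kx_{ik}Q_{ik}$.

\emph{Proof of (a).} The measure $(w_i-b)Q_{ik}(db)$ has density $1/\ell_k$ on $[\beta_k,b_{ik}]$, where $b_{ik}=\beta_k+(1-e^{-\ell_k})(w_i-\beta_k)$. The weights $x_{ik}/\ell_k$ sum to one when we include the dummy, whose contribution is zero. By \eqref{eq:beta}, the weighted average of the $b_{ik}$ is $\beta_{k-1}$. By convexity, class $k$ contributes
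\[
\sum_i\frac{x_{ik}}{\ell_k}\big(b_{ik}-\max(\pi,\beta_k)\big)_+\ge\big(\beta_{k-1}-\max(\pi,\beta_k)\big)_+ .
\]
The right side is the length of $[\beta_k,\beta_{k-1}]\cap[\pi,\infty)$. These lengths sum to at least $\beta_0-\pi$. Now use $h\ge f-\delta$.

\emph{Proof of (b).} It suffices to increase one coordinate of $x$ by $\epsilon$. At most $\epsilon$ mass leaves each class, so $\sum_i|x_{ik}-\hat x_{ik}|\le2\epsilon$. Also $\hat w(z+\epsilon)\le w(z)\le\hat w(z)$, and $0\le e^{z_k}h'\le1$ beyond $z_k$. Therefore
\[
0\le\hat\beta_k-\beta_k\le\int_{z_k}^\infty(\hat w-w)\,dz\le\epsilon\,\hat w(z_k).
\]
Suppose that $x_{ik},\hat x_{ik}>0$. If $w_i=0$, then $Q_{ik}=\hat Q_{ik}$. Otherwise $\hat w(z_k)\le w_i$, and both $w_i-\beta_k$ and $w_i-\hat\beta_k$ are at least $e^{-2}w_i$. Their logarithms therefore differ by at most $e^2\epsilon$.

Under $Q_{ik}$, the variable $\ln(w_i-b)$ is uniform on an interval of length $\ell_k$ ending at $\ln(w_i-\beta_k)$. Hence $\|Q_{ik}-\hat Q_{ik}\|\le2e^2\epsilon/\ell_k$. Each class thus contributes at most $(2+2e^2)\epsilon$.
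\end{proof}

\subsection{Efficiency guarantee}

\begin{theorem}[Main theorem for matching markets]\label{thm:matching}
There is an absolute constant $C_0$ such that, in every matching market with $m$ items and any number of players,
\[
\aW\ge(1-1/e)\,\aopt-m\Big(\zeta+C_0(pA)^{2/5}\ln^2(e/p)\Big).
\]
\end{theorem}

\begin{proof}
We may assume $pA<1$. Take $\delta=(pA)^{2/5}$, so that $\ln(e/\delta)\le\Lambda$ and $M=O(m\Lambda)$. In this proof, indices refer to individual players rather than slots.

\emph{The benchmark.} Let $T_i$ be the number of rounds that player $i$ spends in the pool. Let $N_i$ be the set of items she receives in the assignments $\bar x^t$ of Lemma~\ref{lem:pool}, so that $|N_i|\le T_i$. Put $x^t=x(P^t)$. Then
\[
F(x^t)\ge F(\bar x^t)-\delta\sum_{i\in P^t}\ln T_i .
\]
Given the past at her admission, $T_i$ is dominated by a geometric variable $X$ of mean $1/p$. By Jensen's inequality, $\E[X\ln X]\le\E[X]\ln(\E[X^2]/\E[X])\le\Lambda/p$. At most $2pMT$ players are admitted in expectation, so
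\begin{equation}\label{eq:bench}
\frac1T\sum_t\E[F(x^t)]\ge(1-1/e)\aopt-\delta m-2\delta M\Lambda .
\end{equation}

\emph{The deviations.} Apply Lemma~\ref{lem:bids} to each item with the masses $x^t_{ij}$, breaking ties in value by a fixed order on all players. This gives measures $\nu^t_{ij}$. In the mixed strategy $\sigma_i^t$, player $i$ bids on item $j$ according to $\nu_{ij}^t$, rounded down to the grid. With the remaining probability she abstains.

Let $\pi_j$ be the highest bid on $j$ in $s^t$, or $0$ if there is none. A deviation never has negative utility, and it wins if its unrounded bid is at least $\pi_j+\zeta$. Lemma~\ref{lem:bids}(a) with $\pi=\pi_j+\zeta$ gives
\begin{equation}\label{eq:dev}
\sum_{i\in P^t}u_i(\sigma_i^t,s^t_{-i};v_i)+\rev(s^t)\ge F(x^t)-m(\delta+\zeta).
\end{equation}

\emph{The regret.} The strategies $\sigma_i^t$ are determined by $\hist$. Given $\hist$, and independently of the play, draw pure strategies $a_i^t\sim\sigma_i^t$ as a Markov chain that couples consecutive rounds optimally. Split each player's time in the pool into maximal intervals on which $a_i^t$ is constant. Let $R$ be the total number of these intervals. Lemmas~\ref{lem:bids}(b) and~\ref{lem:stable} give
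\[
\E[R]\le2pMT+O(\Lambda)\sum_t\E\|x^{t+1}-x^t\|_1=O\big(pMT\Lambda^2\delta^{-1/2}\big).
\]
The intervals have total length at most $MT$. Apply the regret condition on each of them, and then Cauchy--Schwarz and Jensen's inequality. The total expected regret is at most
\[
\sqrt{A\,MT\,\E[R]}=O\big(MT\Lambda\sqrt{pA}\,\delta^{-1/4}\big)=O(mT\Lambda^2\delta).
\]
Players outside the pool have nonnegative utility. Combining this bound with \eqref{eq:bench} and \eqref{eq:dev} proves the theorem.
\end{proof}

\section{Optimality of the Turnover Rates}

Throughout this section, $A\ge1$ and $T\ge1/p$ are arbitrary, and $pA$ is smaller than a suitable absolute constant. The letter $c$ denotes a positive absolute constant. In the auctions, the grid size $\zeta$ may be arbitrarily small.

\subsection{A traveling wave}

Let $g$ be a large even integer with $g^2p\le1$, and let $\ell=\lceil16/(g^2p)\rceil$. Let $B$ be a multiple of $32g^2\ell$ that is large in terms of $T$; a polynomial in $T$ suffices. There are $g$ groups of $B$ items, indexed modulo $g$, and $n=m=gB$ players. A player of class $k$ is adjacent to the items in groups $k$ and $k+1$.

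Let $\psi(x)=1-4\operatorname{dist}(x,\mathbb Z)$. The target size of class $k$ in round $t$ is the integer
\[
n_k^t=B(1+\psi_k^t/g),\qquad\text{where }\psi_k^t=\psi\big((k-t/\ell)/g\big).
\]
Since $\psi(x+1/2)=-\psi(x)$, these sizes sum to $n$.

The target sizes always admit a perfect matching. Send $r_k=B/2+\sum_{k'=1}^k(n^t_{k'}-B)$ players of class $k$ to group $k+1$, and the other $B-r_{k-1}$ to group $k$. At most $g/2$ of the $\psi_k^t$ have each sign, so $0\le r_k\le B$.

The target of a class changes by at most $4B/(g^2\ell)\le pB/4$ per round, while at least $pB/2$ of its members leave in expectation. By Chernoff's bound, the adversary can meet all targets in all rounds, except with probability at most $gTe^{-pB/16}$. If it ever cannot, it freezes the class sizes from then on. The players then follow a perfect matching, bidding zero in the auction. This gives each of them her best possible payoff, so they incur no further regret. The effect of this event on the averages is negligible.

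Put $\chi_j^t=(\psi_{j-1}^t+\psi_j^t)/2$ and $y_j^t=1+\chi_j^t/g$. An item of group $j$ is adjacent to $2By_j^t$ players. Since $\int_0^1\psi^2=1/3$, for large $g$ we have
\begin{equation}\label{eq:moments}
\sum_j\chi_j^t=0,\qquad\sum_j(\chi_j^t)^2\ge g/4 .
\end{equation}
Moreover $|\chi_j^t|\le1$, $|\chi_{j+1}^t-\chi_j^t|\le4/g$, and $\chi_{j+1}^t=\chi_j^{t-\ell}$. The last identity makes the following sum telescope. For every interval $I$ and every $\Phi$ that is $1$-Lipschitz on $[-1,1]$,
\begin{equation}\label{eq:wave}
\Big|\sum_{t\in I}\big(\Phi(\chi_j^t)-\Phi(\chi_{j+1}^t)\big)\Big|\le\min(4|I|/g,\,2\ell)\le12\sqrt{|I|/(g^3p)} .
\end{equation}
Here we used $\min(a,b)\le\sqrt{ab}$ and $\ell\le17/(g^2p)$. We omit the superscript $t$ below.

\subsection{Matching markets}

\begin{theorem}\label{thm:lbmatching}
There is a matching market with values in $\{0,1\}$ and $\aopt=m$, in which $A$-adaptive players who never overbid have
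\[
\aW\le\big(1-1/e-c(pA)^{2/5}\big)\aopt .
\]
\end{theorem}

\begin{proof}
Use the wave, with $g$ the least even integer such that $g^5\ge144/(pA)$. Players have value $1$ for adjacent items and $0$ for all others. Independently in each round, each player picks one of her $2B$ adjacent items uniformly. If it is in group $j$, she bids $1-e^{-y_j\xi}$ rounded down, with $\xi$ uniform on $[0,1]$.

Fix a player and an adjacent item in group $j$. The probability that no other player has an unrounded bid of at least $b$ on this item is
\[
\Big(1-\frac1{2B}\Big(1+\frac{\ln(1-b)}{y_j}\Big)_+\Big)^{2By_j-1}=\min\Big(1,\frac{e^{-y_j}}{1-b}\Big)+O(1/B).
\]
The main term is $O(1)$-Lipschitz in $b$. So, under any tie-breaking rule, a bid $b$ earns $\min(1-b,e^{-y_j})+O(\zeta+1/B)$.

Up to this error, a player of class $k$ earns $(e^{-y_k}+e^{-y_{k+1}})/2$. A deviation to an adjacent group $j$ earns at most $e^{-y_j}$, and any other deviation earns at most $0$. The function $\chi\mapsto e^{-1-\chi/g}$ is $(1/g)$-Lipschitz on $[-1,1]$. By \eqref{eq:wave}, her regret on $I$ is at most
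\[
6\sqrt{|I|/(g^5p)}+O\big(|I|(\zeta+1/B)\big)\le\sqrt{A|I|},
\]
provided that $\zeta$ and $1/B$ are small enough.

The welfare is the number of items that receive a bid. Its expectation is $B\sum_j(1-e^{-y_j})+O(g)$. Since $e^{-u}\ge1-u+u^2/3$ for $|u|\le1$, \eqref{eq:moments} bounds this by $m\big(1-1/e-1/(12eg^2)\big)+O(m/B)$. Finally, $g^{-2}=\Theta((pA)^{2/5})$.
\end{proof}

\subsection{Congestion games}

\begin{theorem}\label{thm:lbcong}
There is a congestion game with latencies $\ell_e(x)=x$ and $\opt(v^t)=n$ for all $t$, in which $A$-adaptive players have
\[
\aC\ge\big(5/2+c(pA)^{1/3}\big)\aopt .
\]
\end{theorem}

\begin{proof}
Use the wave, with items as resources and $g$ the least even integer such that $g^3\ge9/(pA)$. A player may use one adjacent resource, or any two distinct resources. A perfect matching is optimal and costs $n$. Put
\[
\theta_j=\frac12+\frac1{32g}+\frac{\chi_j}4\in[0,1],\qquad
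\bar\theta_k=\frac{\theta_k+\theta_{k+1}}2,\qquad
D=B\sum_j\theta_j=\frac n2+\frac B{32}.
\]

In each round, draw a uniformly random perfect matching with the split $(r_k)$ above. It gives each player her first resource. Let $\tilde\theta_k$ be the expected value of $\theta_j$ at the first resource of a class-$k$ player, so that $\sum_kn_k\tilde\theta_k=B\sum_j\theta_j$. Put $\pi_k=(1+\bar\theta_k-\tilde\theta_k)/2\in[0,1]$. By \eqref{eq:moments},
\[
\sum_kn_k\pi_k=\frac n2+\frac B2\sum_j(y_j-1)\theta_j=\frac n2+\frac B{8g}\sum_j\chi_j^2\ge D .
\]
Hence we can draw a set of exactly $D$ players that contains each class-$k$ player with probability at most $\pi_k$. Independently, draw $\theta_jB$ resources uniformly from each group $j$. Give these $D$ resources to the $D$ players as second resources, using a uniformly random bijection in which nobody receives her own first resource. Such a bijection exists because $D\ge2$ and the first resources are distinct.

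Exactly $D$ resources have load $2$, and the others have load $1$. The social cost is therefore
\[
n+3D=n\Big(\frac52+\frac3{32g}\Big).
\]
A class-$k$ player pays at most $1+\tilde\theta_k+2\pi_k=2+\bar\theta_k\le3$ in expectation.

By symmetry within groups, she uses any fixed resource with probability at most $2/B$. Deviating to a resource in group $j$ thus costs at least $2+\theta_j-2/B$. Deviating to a pair costs more than $3$. By \eqref{eq:wave}, her regret on $I$ is at most $\frac32\sqrt{|I|/(g^3p)}+2|I|/B\le\sqrt{A|I|}$.
\end{proof}

\begin{remark}
The same example shows that the rate in Theorem~\ref{thm:cost} is optimal. Cap the latencies at $3$, let every player choose any one or two resources, and charge $6$ for a nonadjacent single resource. The game remains $(5/3,1/3)$-smooth, its costs lie in $[0,6]$, and the calculation above is unchanged.
\end{remark}

\subsection{First-price auctions with submodular bidders}

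The last example shows that Theorem~\ref{thm:matching} does not extend to gross substitutes, and that the rate in Theorem~\ref{thm:mech} is optimal. Like the tight static example in \cite{FLN16}, it includes a bidder who overbids but never pays.

\begin{theorem}\label{thm:lbsub}
There is a simultaneous first-price auction with additive and unit-demand bidders and $\aopt\ge n/2$, in which $A$-adaptive players with nonnegative utilities have
\[
\aW\le\big(1-1/e-c(pA)^{1/3}\big)\aopt .
\]
\end{theorem}

\begin{proof}
Let $g=\lceil(2000/(pA))^{1/3}\rceil$ and $L=\lceil1/(gp)\rceil\le2/(gp)$. There are $g+1$ blocks of $g$ items each, and three kinds of players.
\begin{itemize}
\item Each of $g$ \emph{large} players is additive, with value $1/g$ for each item of her own block. One block is left \emph{vacant}.
\item Each of $g$ \emph{small} players is unit-demand, with value $1/g$ for every item.
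\item One player has the zero valuation.
\end{itemize}
Thus $n=2g+1$ and $\opt=g+1$. The \emph{owner} of an item is the large player of its block. In the vacant block, each small player owns one item.

\emph{Arrivals.} Time is divided into phases, and the first $L$ rounds of a phase are \emph{cheap}. After them, the adversary waits for the departure of a large player whose block has not been vacant in the last $200$ phases. It gives the vacant block to her successor, which starts a new phase. All other departing players are replaced by the same type.

At least $g/2$ large players are eligible, so a wait ends within $L$ rounds with probability at least $1-e^{-1/2}$. With at least this probability, any given $3L$ consecutive rounds contain $L$ cheap ones. As $T\ge3L$, a constant fraction of the rounds are cheap in expectation.

\emph{Play.} We measure values and bids in units of $1/g$, and omit errors that vanish as $\zeta\to0$. In each round, draw a common $\xi$ uniformly from $[0,1]$. In a cheap round, an item of the vacant block receives no bid if $\xi\le0.4$, and otherwise its owner bids $1/6$. Every other item is \emph{ordinary}. It receives no bid if $\xi\le1/e$, and otherwise its owner bids $1-1/(e\xi)$. Owners round their bids up, and the zero player bids one grid step below each owner's bid.

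An owner earns $1/e$ from an ordinary item and $1/2$ from a cheap one. In the original units, the expected welfare of a round is $(1-1/e)(g+1)$, minus $0.4-1/e>0$ if the round is cheap. This gives the claimed ratio.

\emph{Regret.} A bid $b<1$ on an ordinary item wins when $\xi\le1/(e(1-b))$, so no bid on such an item earns more than $1/e$. Hence the large players and the zero player have no regret.

Fix a bid vector for a small player. If it wins any ordinary item, it wins the one on which it bids most. So it earns at most $1/e$ in a round that is not cheap, and causes no regret there. Call a bid \emph{high} if it is at least $1/7$. With $20$ or more high bids, the utility is at most $1-20/(7e)<0$. We may thus assume that the high bids lie in fewer than $20$ blocks.

In a cheap round with no high bid in the vacant block, she wins an item there only if $\xi\le0.4$. The deviation then earns at most $1/e+(0.4-1/e)=0.4$, and her regret is at most $-0.1$. In any other cheap round, her regret is at most $0.5$.

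The vacant blocks of $200$ consecutive phases are distinct, so these phases contribute negative regret in total. On an interval $I$, at most $201$ phases remain after we remove such complete runs. In the original units, her regret is therefore at most
\[
\frac{\min(|I|,\,201L)}{g}\le\sqrt{\frac{402\,|I|}{g^3p}}\le\frac12\sqrt{A|I|}.
\]
For small enough $\zeta$, the omitted errors are at most $\frac12\sqrt{A|I|}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGZ15} O.~Besbes, Y.~Gur and A.~Zeevi. Non-stationary stochastic optimization. \emph{Operations Research}, 2015.
\bibitem{CST23} J.~Chen, A.~Sidford and T.-W.~Tu. Entropy regularization and faster decremental matching in general graphs. arXiv:2312.09077.
\bibitem{CK05} G.~Christodoulou and E.~Koutsoupias. The price of anarchy of finite congestion games. STOC 2005.
\bibitem{CKST16} G.~Christodoulou, A.~Kov\'acs, A.~Sgouritsa and B.~Tang. Tight bounds for the price of anarchy of simultaneous first price auctions. arXiv:1312.2371.
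\bibitem{CGL25} L.~Crippa, Y.~Gur and B.~Light. Equilibria under dynamic benchmark consistency in non-stationary multi-agent systems. arXiv:2501.11897.
\bibitem{CLRRW16} R.~Cummings, K.~Ligett, J.~Radhakrishnan, A.~Roth and Z.~S.~Wu. Coordination complexity: small information coordinating large populations. ITCS 2016.
\bibitem{DS16} C.~Daskalakis and V.~Syrgkanis. Learning in auctions: regret is hard, envy is easy. FOCS 2016.
\bibitem{DRY11} S.~Dughmi, T.~Roughgarden and Q.~Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. STOC 2011.
\bibitem{FILRS16} M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden and V.~Syrgkanis. The price of anarchy in large games. STOC 2016.
\bibitem{FLN16} M.~Feldman, B.~Lucier and N.~Nisan. Correlated and coarse equilibria of single-item auctions. WINE 2016.
\bibitem{FLLST16} D.~Foster, Z.~Li, T.~Lykouris, K.~Sridharan and \'E.~Tardos. Learning in games: robustness of fast convergence. NIPS 2016.
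\bibitem{GP13} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. FOCS 2013.
\bibitem{HS07} E.~Hazan and C.~Seshadhri. Adaptive algorithms for online decision problems. ECCC, 2007.
\bibitem{JJST22} A.~Jambulapati, Y.~Jin, A.~Sidford and K.~Tian. Regularized box-simplex games and dynamic decremental bipartite matching. arXiv:2204.12721.
\bibitem{KM09} J.~Kelner and P.~Maymounkov. Electric routing and concurrent flow cutting. arXiv:0909.2859.
\bibitem{LS15} H.~Luo and R.~Schapire. Achieving all with no parameters: AdaNormalHedge. COLT 2015.
\bibitem{LST} T.~Lykouris, V.~Syrgkanis and \'E.~Tardos. Learning and efficiency in games with dynamic population. SODA 2016. Full version: arXiv:1505.00391, May 2020.
\bibitem{Rou15} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 2015.
\bibitem{SRS18} A.~Schild, S.~Rao and N.~Srivastava. Localization of electrical flows. SODA 2018.
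\bibitem{ST13} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. STOC 2013.
\end{thebibliography}

\end{document}
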